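\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\V}{{\rm V}}

\begin{document}

\title[Volume comparison by the divergence theorem]
{Volume Comparison under an Upper Ricci Bound in Dimension Three
by the Divergence Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gimeno's lower bound for the volume of geodesic
balls in a $3$-manifold whose Ricci curvature is bounded above. It consists
of Bochner's formula and one application of the divergence theorem. The Gauss
equation, the Gauss--Bonnet theorem and Sturm comparison are not needed.
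\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems compare the volume $\V_M(p,t)$ of a geodesic ball
$B_t(p)$ in a Riemannian $n$-manifold with the volume
$\V_{\mathbb M^n_\kappa}(t)$ of a ball of equal radius in the simply connected
space form of curvature $\kappa$ (see \cite{Chavel}). The Bishop--G\"unther
inequality reads
\[
\sec\le\kappa\quad\Longrightarrow\quad
\V_M(p,t)\ge\V_{\mathbb M^n_\kappa}(t)
\quad\text{for } t\le\min\{\inj(p),\pi/\sqrt\kappa\},
\]
where $\pi/\sqrt\kappa$ means $+\infty$ if $\kappa\le0$. Bishop's inequality
goes in the opposite direction and requires only $\Ric\ge(n-1)\kappa$.

The hypothesis of the first theorem can be weakened \cite{KK}, but complex
hyperbolic space shows that in general it cannot be replaced by
$\Ric\le(n-1)\kappa$. Gimeno \cite{Gimeno} discovered that this replacement is
possible when $n=3$. His proof starts from the second variation of the area of
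the geodesic spheres. It introduces their intrinsic curvature by the Gauss
equation, integrates it by the Gauss--Bonnet theorem, and applies a Sturm
comparison to the resulting differential inequality, with initial data taken
from expansions at the center. Huang and Peng \cite{HP} have recently used the
same steps to bound volumes from above.

The purpose of this note is to prove Gimeno's theorem directly. We project a
radially parallel frame onto the geodesic spheres, multiply by a sine function
that vanishes on the boundary of the ball, and apply Bochner's formula to the
three resulting fields. This exhibits the difference of the two volumes as the
integral of a divergence plus a nonnegative term.

\section{Main Results}

Both theorems below, and the corollary, are due to Gimeno \cite{Gimeno}. Our
contribution is the proof.

\begin{theorem}\label{thm:main}
If a Riemannian $3$-manifold $(M,g)$ satisfies $\Ric\le2\kappa$ for some
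$\kappa\in\mathbb R$, then
\[
\V_M(p,t)\ge\V_{\mathbb M^3_\kappa}(t)
\]
whenever $p\in M$ and $0<t\le\min\{\inj(p),\pi/\sqrt\kappa\}$.
\end{theorem}

The same computation handles an integral hypothesis. Write $K_+(q)$ for the
positive part of the largest eigenvalue of $\Ric$ at $q$.

\begin{theorem}\label{thm:int}
If $C=\int_MK_+\,d\V_g$ is finite on a Riemannian $3$-manifold $(M,g)$, then
\[
\V_M(p,t)\ge\tfrac43\pi t^3-Ct^2
\]
whenever $p\in M$ and $0<t\le\inj(p)$.
\end{theorem}

\begin{corollary}\label{cor}
A Riemannian $3$-manifold with Ricci curvature bounded above has infinite
volume if $\inj(p)=\infty$ at some point $p$.
\end{corollary}

\begin{remark}
Our only curvature identity, Bochner's formula, already underlies the earlier
proof: for the gradient of the distance it is the traced Riccati equation,
which gives the second variation of area. Applying it to tangential fields
instead makes the subsequent steps unnecessary.
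\end{remark}

\begin{remark}
For $\kappa>0$, the Sturm comparison in the arXiv version of \cite{Gimeno}
needs $\sin(2\sqrt\kappa\,t)$ to be positive, so as written it reaches only
$t\le\pi/(2\sqrt\kappa)$. The proof below covers the whole stated range and
all signs of $\kappa$ at once. Its weight $f^2$ also completes the earlier
argument: one integrates Gimeno's inequality ${\rm A}''+4\kappa{\rm A}\ge8\pi$
for the area of the spheres against it.
\end{remark}

\begin{remark}
Two ideas are borrowed. Parallel fields multiplied by a sine are the test
fields in the usual proof of the Bonnet--Myers theorem. Writing the curvature
of a surface as a divergence by means of a tangent vector field is the idea of
Chern's proof of the Gauss--Bonnet theorem \cite{Chern}, and is done with
Bochner's formula in \cite{AR}. In our setting the constant $4\pi$ appears
simply as the area of the unit sphere of $T_pM$.
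\end{remark}

\section{Proof of the Main Results}

All the results follow from the identity in Proposition \ref{prop}. We first
fix notation.

For a vector field $X$, regard $\nabla X$ as the endomorphism
$Y\mapsto\nabla_YX$, and let
\[
\sigma(X)=\tfrac12\big((\tr\nabla X)^2-\tr(\nabla X\circ\nabla X)\big).
\]
This is the sum of the principal $2\times2$ minors of $\nabla X$. Bochner's
formula \cite{Bochner,Yano} is
\begin{equation}\label{bochner}
\dv\big(\nabla_XX-(\dv X)X\big)=\Ric(X,X)-2\sigma(X).
\end{equation}
To check it, expand the left side by the product rule. The first derivatives
give $-2\sigma(X)$, and the second derivatives give
$X^b(\nabla_a\nabla_b-\nabla_b\nabla_a)X^a=\Ric(X,X)$.

Let $\dim M=3$ and $0<t<\inj(p)$. On $\overline{B_t(p)}\setminus\{p\}$ we use
polar coordinates $q=\exp_p(r\theta)$, with $\theta$ in the unit sphere
$\mathbb S^2\subset T_pM$, and write
\[
d\V_g=J\,dr\,d{\rm A}_{\mathbb S^2}.
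\]
Thus $1/J$ is the Jacobian of the map $\theta$ from the geodesic sphere
$S_r(p)$ to $\mathbb S^2$. Let $P\colon T_pM\to T_qM$ be parallel transport
along the radial geodesic. It depends smoothly on $q$, also at $q=p$, and
$N:=\nabla r=P\theta$. Let $\rho$ be the trace of $\Ric$ on the plane
$N^\perp$.

Finally, let $\sn_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$.
Then $(\sn_\kappa')^2+\kappa\sn_\kappa^2=1$, and
$\V_{\mathbb M^3_\kappa}(t)=4\pi\int_0^t\sn_\kappa^2(s)\,ds$ for
$t\le\pi/\sqrt\kappa$.

\begin{proposition}\label{prop}
In any Riemannian $3$-manifold, for $\kappa\in\mathbb R$ and $0<t<\inj(p)$,
\[
\V_M(p,t)=4\pi\int_0^t\sn_\kappa^2(s)\,ds
+\frac12\int_{B_t(p)}\sn_\kappa^2(t-r)\,(4\kappa-\rho)\,d\V_g .
\]
\end{proposition}

\begin{proof}
Put $f(r)=\sn_\kappa(t-r)$, so that $f(t)=0$ and $(ff')'=1-2\kappa f^2$. Take
an orthonormal basis $e_1,e_2,e_3$ of $T_pM$ and define
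\[
T_i=P\big(e_i-\langle e_i,\theta\rangle\theta\big),\qquad X_i=f(r)\,T_i .
\]
By construction $|T_i|\le1$, $T_i\perp N$ and $\nabla_NT_i=0$. We claim that
\begin{equation}\label{sums}
\sum_i\Ric(X_i,X_i)=f^2\rho,\qquad
\sum_i\sigma(X_i)=ff'\dv N+\frac{f^2}{J}.
\end{equation}
Since $X_i$ is linear in $e_i$, both sums are traces of quadratic forms on
$T_pM$ and do not depend on the basis. To evaluate them at a point $q$ we may
therefore assume $e_3=\theta(q)$. Then, at $q$, the frame $T_1,T_2,N$ is
orthonormal and $T_3=0$. This gives the first formula.

For the second, note that $|T_1|$ attains its maximum at $q$, so
$\langle\nabla_YT_1,T_1\rangle=0$ for all $Y\in T_qM$. Also
$\nabla_NX_1=f'T_1$, and differentiating $\langle X_1,N\rangle=0$ gives
$\langle\nabla_{T_1}X_1,N\rangle=-fh_1$, where
$h_i=\langle\nabla_{T_i}N,T_i\rangle$. These three facts give the first row,
the last column and the lower left entry of $\nabla X_1$ in our frame:
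\[
\nabla X_1=\begin{pmatrix}0&0&f'\\ *&*&0\\ -fh_1&*&0\end{pmatrix},
\qquad\text{so}\qquad\sigma(X_1)=ff'h_1 .
\]
Likewise $\sigma(X_2)=ff'h_2$, and $h_1+h_2=\dv N$. Next,
$e_3-\langle e_3,\theta\rangle\theta$ vanishes at $q$, and its differential
there is $-d\theta$, because $d\theta$ takes values in
$\theta(q)^\perp=e_3^\perp$. Hence
\[
\nabla X_3=-f\,P\circ d\theta\qquad\text{at }q .
\]
The map $P\circ d\theta$ kills $N$ and sends the plane $N^\perp$ to itself.
Its determinant on that plane is $1/J$, since $P$ is an isometry, and both $P$
and $\theta\colon S_r(p)\to\mathbb S^2$ preserve the orientations induced by
$\exp_p$. So $\sigma(X_3)=f^2/J$, and \eqref{sums} is proved.

Now consider the vector field
\[
W=ff'N+\frac12\sum_i\big(\nabla_{X_i}X_i-(\dv X_i)X_i\big).
\]
Its first term has divergence $1-2\kappa f^2+ff'\dv N$. By \eqref{bochner} and
\eqref{sums} the terms containing $\dv N$ cancel, leaving
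\begin{equation}\label{div}
\dv W=1-\frac{f^2}{J}-\frac12f^2(4\kappa-\rho).
\end{equation}
On $S_t(p)$ we have $W=0$, because $f(t)=0$. Near $p$ we have $|W|=O(1/r)$,
because $P$ is smooth and $|d\theta|=O(1/r)$. The flux of $W$ through
$S_\varepsilon(p)$ is therefore $O(\varepsilon)$. Applying the divergence
theorem on $\{\varepsilon\le r\le t\}$ and letting $\varepsilon\to0$, we find
that the right side of \eqref{div} has integral zero over $B_t(p)$. This is
the assertion, since
\[
\int_{B_t(p)}\frac{f^2}{J}\,d\V_g=4\pi\int_0^tf(r)^2\,dr
=4\pi\int_0^t\sn_\kappa^2(s)\,ds.\qedhere
\]
\end{proof}

The essential use of dimension three is that $N^\perp$ is a plane, so that the
Jacobian $1/J$ is a $2\times2$ minor.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor}}
If $\Ric\le2\kappa$ then $\rho\le4\kappa$, and Proposition \ref{prop} gives
\[
\V_M(p,t)\ge4\pi\int_0^t\sn_\kappa^2(s)\,ds
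\]
for $t<\inj(p)$. Monotone convergence extends this to $t=\inj(p)$. The right
side equals $\V_{\mathbb M^3_\kappa}(t)$ when $t\le\pi/\sqrt\kappa$, which
proves the theorem. For every $\kappa$ it tends to infinity with $t$, which
proves the corollary.\qed

\subsection{Proof of Theorem \ref{thm:int}}
Take $\kappa=0$ in Proposition \ref{prop}. Since $\rho\le2K_+$,
\[
\V_M(p,t)\ge\frac43\pi t^3-\int_{B_t(p)}(t-r)^2K_+\,d\V_g
\ge\frac43\pi t^3-Ct^2
\]
for $t<\inj(p)$, and the endpoint follows as before.\qed

\begin{thebibliography}{9}

\bibitem{AR} J.~M. Almira and A.~Romero, \emph{A new proof of a classical
result on the topology of orientable connected and compact surfaces by means
of the Bochner technique}, arXiv:1911.08821.

\bibitem{Bochner} S.~Bochner, \emph{Vector fields and Ricci curvature}, Bull.
Amer. Math. Soc. \textbf{52} (1946), 776--797.

\bibitem{Chavel} I.~Chavel, \emph{Riemannian Geometry: A Modern Introduction},
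2nd ed., Cambridge University Press, 2006.

\bibitem{Chern} S.-S. Chern, \emph{A simple intrinsic proof of the
Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. (2)
\textbf{45} (1944), 747--752.

\bibitem{Gimeno} V.~Gimeno, \emph{Lower bounds for the volume with upper bounds
for the Ricci curvature in dimension three}, arXiv:2001.02549.

\bibitem{HP} S.~Huang and Z.~Peng, \emph{Volume comparison for $3$-manifolds
with $2$-Ricci curvature lower bound and Ricci flow}, arXiv:2609.13938.

\bibitem{KK} B.~Kloeckner and G.~Kuperberg, \emph{A refinement of G\"unther's
candle inequality}, arXiv:1204.3943.

\bibitem{Yano} K.~Yano, \emph{On harmonic and Killing vector fields}, Ann. of
Math. (2) \textbf{55} (1952), 38--45.

\end{thebibliography}

\end{document}
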